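\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.20in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\begin{document}

\title{Crossing number of braids and a conjecture of Stallings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stallings conjectured that a braid word of minimal length remains minimal
when its last letter is repeated. We show that this is false in the braid
group $B_n$ for every $n\geq 7$.

We also show that, as $n$ grows, the conjecture fails even for words that
end in an arbitrarily high power of a generator. On the other hand, it holds
for words that close to a knot and attain the degree bound given by the
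colored Jones polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_n$ denote the braid group on $n$ strands, with Artin generators
$\sigma_1,\dots,\sigma_{n-1}$. For $\beta\in B_n$ let $|\beta|$ denote the
least length of a word in the letters $\sigma_i^{\pm1}$ that represents
$\beta$. This is the least number of crossings in a braid diagram of $\beta$,
and a word of this length is called \emph{minimal}.

Stallings conjectured that if a minimal word $w$ ends in the letter
$\sigma_i^{\epsilon}$, then $w\sigma_i^{\epsilon}$ is also minimal
\cite[Problem 1.8]{Kirby}. Equivalently, no braid is shortened both by
$\sigma_i$ and by $\sigma_i^{-1}$. Our main result is a counterexample.

\begin{thm}\label{main}
For every $n\geq 7$ there is a braid $\beta\in B_n$ with
\[
|\beta|=30 \qquad\text{and}\qquad |\beta\sigma_1|=|\beta\sigma_1^{-1}|=29 .
\]
In particular, there is a minimal word $w$ ending in $\sigma_1$ such that
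$w\sigma_1$ is not minimal.
\end{thm}

Minimal words in $B_3$ were studied by Berger \cite{Berger} and characterized
by Sabalka \cite{Sabalka}, whose description implies the conjecture for
$n=3$. For arbitrary $n$, Alekseev and Mamedov \cite{AM} showed that the
minimal words of a homogeneous braid are exactly its homogeneous words, so
the conjecture holds for these braids. A simple description of all minimal
words is not to be expected: Paterson and Razborov \cite{PR} proved that
recognizing them is co-NP-complete when $n$ is part of the input. As far as
we know, the conjecture had not been decided for any $n\geq4$. The cases
$n=4,5,6$ are not decided here.

One might hope to repair the conjecture by requiring $w$ to end in a high
power of a generator. The next result shows that no power works for all $n$.

\begin{thm}\label{deep}
For every $k\geq1$ and $n\geq (k+2)(2k+5)$ there is a braid $\gamma\in B_n$
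with
\[
|\gamma\sigma_1^{k}|=|\gamma|+k \qquad\text{and}\qquad
|\gamma\sigma_1^{2k+2}|\leq|\gamma| .
\]
\end{thm}

\begin{cor}\label{power}
For every $k\geq 1$ there is a minimal braid word $w$ ending in $\sigma_1^k$
such that $w\sigma_1$ is not minimal.
\end{cor}

Theorem \ref{sharp} below comes from work of Kalfagianni and Lee \cite{KL} on crossing
numbers of knots. They proved that a diagram can attain the degree bound of
the colored Jones polynomial only if it is adequate. Excluding adequate
diagrams therefore improves the bound by one, and for certain satellites
this determines the crossing number. Applied to closed braids, their theorem
gives a sufficient condition for the conjecture to hold. Jones slopes are
recalled in Section 2.

\begin{thm}\label{sharp}
Let $w$ be a braid word with $\nu$ negative letters whose closure is a knot
$K$. Suppose that $-2\nu$ belongs to the set $js^*_K$ of Jones slopes of $K$.
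Then $w$ is minimal, and it remains minimal when its letters are replaced by
arbitrary positive powers of themselves.
\end{thm}

A counterexample must thus be sought where the degree bound is not attained.
The proof of Theorem \ref{main} resembles the scheme of
\cite[Corollary 5.1 and Lemma 5.5]{KL}, but we take the bound from
sub-braids of a cable instead of from the colored Jones polynomial. The bound
falls short by exactly one negative crossing. A word that attained it would
have a rigid form, and we exclude this form by computing the sign of one
crossing in two ways. The use of cables to put weights on crossings goes
back to \cite{PR}; see \cite{MSS} for links.

In Section 2 we relate minimality to the number of negative letters and prove
Theorem \ref{sharp}. Section 3 introduces weighted braids and contains two
lemmas on braids with three strands. Theorem \ref{main} is proved in
Section 4, which begins with an outline of the argument. Theorem \ref{deep}
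and Corollary \ref{power} are proved in Section 5.

\section{Degree bounds and minimal words}

\subsection{Counting negative letters}
We read words from left to right, and $\sigma_i$ is a positive crossing. Let
$\nu(w)$ denote the number of negative letters of a word $w$. The exponent sum
$e(\beta)$ is the same for all words representing a braid $\beta$, and
\begin{equation}\label{e.length}
\operatorname{length}(w)=e(\beta)+2\nu(w).
\end{equation}
Hence $w$ is minimal if and only if it minimizes $\nu$ among the words for
$\beta$.

Deleting some of the strands from the diagram of $w$ gives a word on fewer
strands. The braid it represents depends only on $\beta$ and on the strands
that are kept. We call it the \emph{sub-braid} on these strands.

\begin{remark}\label{r.reduce}
The inclusion $B_n\subset B_{n+1}$ preserves $|\beta|$, because the added
strand can be deleted from any word for $\beta$. Writing words backwards
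defines an anti-automorphism of $B_n$ that also preserves length. So it is
enough to prove Theorems \ref{main} and \ref{deep} for the smallest value of
$n$ stated, and with the powers of $\sigma_1$ multiplied on the left. This is
the form in which we will prove them.
\end{remark}

\subsection{Words that attain the degree bound}
Given an oriented link diagram $D$, let $c_-(D)$ be its number of negative
crossings. Apply the $A$-resolution at every crossing; at a positive crossing
this is the oriented resolution. The resulting circles are the vertices of a
graph $\mathbb G_A(D)$ with one edge for each crossing, and $D$ is
\emph{$A$-adequate} if no edge of this graph is a loop. An $A$-adequate
diagram minimizes $c_-$ among all diagrams of its link; see
\cite{Thistlethwaite} or \cite[Theorem 5.13]{Lickorish}.

For a knot $K$ let $d_-[J_K(N)]$ be the lowest degree of its $N$-th colored
Jones polynomial, normalized as in \cite{KL}. Let $js^*_K$ be the set of
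cluster points of the sequence $4N^{-2}d_-[J_K(N)]$.

\begin{thm}[{\cite[Theorem 2.4(b)]{KL}}]\label{t.KL}
If a diagram $D$ of a knot $K$ is not $A$-adequate, then for some $p>0$,
\[
d_-[J_K(N)]\geq\Bigl(-\frac{c_-(D)}{2}+p\Bigr)N^2+O(N).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $D$ be the closure of $w$, so that $c_-(D)=\nu$. If $D$ were not
$A$-adequate, then by Theorem \ref{t.KL} every element of $js^*_K$ would be
greater than $-2\nu$. So $D$ is $A$-adequate.

Repeating a positive letter adds a parallel edge to $\mathbb G_A(D)$, and
repeating a negative letter subdivides an edge. Neither operation creates a
loop. Thus each word in the statement has $A$-adequate closure. It therefore
minimizes $\nu$ among the words for its braid, and it is minimal by
\eqref{e.length}.
\end{proof}

\section{Cabling preliminaries and tools}

\subsection{Weighted braids}
Let $p,q$ be two strands of a braid $\beta$ and let $w$ be a word for $\beta$.
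The sum $e(p,q)$ of the signs of the crossings between $p$ and $q$ depends
only on $\beta$. We write $\nu(p,q)$ for the number of negative crossings
between $p$ and $q$ in $w$. The two strands then cross exactly
$e(p,q)+2\nu(p,q)$ times.

\begin{defn}
A \emph{weighting} $\mu$ of $\beta$ assigns a positive integer $\mu(p)$ to
each strand $p$. A crossing between $p$ and $q$ has \emph{weight}
$\mu(p)\mu(q)$, and
\[
\nu_\mu(w):=\sum_{\{p,q\}}\mu(p)\mu(q)\,\nu(p,q)
\]
is the total weight of the negative crossings of $w$.

The \emph{cable} $w^\mu$ is obtained by replacing each strand $p$ with
$\mu(p)$ copies that are parallel in the plane of the diagram. It represents
a braid $\beta^\mu$ that depends only on $\beta$ and $\mu$.
\end{defn}

\begin{lem}\label{l.cable}
The minimum of $\nu$ over the words for $\beta^\mu$ equals the minimum of
$\nu_\mu$ over the words for $\beta$. Hence $w^\mu$ is minimal if $w$
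minimizes $\nu_\mu$.
\end{lem}

\begin{proof}
One inequality follows from $\nu(w^\mu)=\nu_\mu(w)$. For the other, let $w'$
be any word for $\beta^\mu$. Choose one copy of each strand of $\beta$,
uniformly and independently, and delete the other copies from $w'$. The result
is a word $w$ for $\beta$. For $p\neq q$, a crossing of $w'$ between a copy of
$p$ and a copy of $q$ survives with probability $1/(\mu(p)\mu(q))$. So the
expected value of $\nu_\mu(w)$ is at most $\nu(w')$, and some choice gives
$\nu_\mu(w)\leq\nu(w')$.
\end{proof}

\subsection{Two lemmas on three strands}
In $B_3$ we write $s=\sigma_1$ and $t=\sigma_2$. The braid relation gives
\begin{equation}\label{e.conj}
ts^kt^{-1}=s^{-1}t^ks,\qquad t^{-1}s^kt=st^ks^{-1},\qquad tst^k=s^kts
\end{equation}
for all $k\in\mathbb Z$, and it shows that $ts^2t$ commutes with $s$. We will
use these identities for any two adjacent generators.

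The elements
\[
\omega:=s^2,\qquad \alpha:=s^{-1}t^2s=ts^2t^{-1}
\]
freely generate the group of pure braids that become trivial when the first
strand is deleted \cite[Chapter 1]{Birman}. In particular $s^2$ and $t^2$ do
not commute. If $m\geq1$, the integers $k_0,k_m$ are odd, and
$k_1,\dots,k_{m-1}$ are even, then
\begin{equation}\label{e.free}
s^{k_0}t^2s^{k_1}t^2\cdots t^2s^{k_m}
=\omega^{(k_0+1)/2}\,\alpha\,\omega^{k_1/2}\,\alpha\cdots
\alpha\,\omega^{(k_m-1)/2}.
\end{equation}
Thus a braid of this form determines the exponents $k_0,\dots,k_m$.

The first lemma forces certain crossings to occur in a definite order.

\begin{lem}\label{l.order}
Let $m\geq1$, and call the strands of $ts^{2m+1}t^2s^{-1}$, in their initial
order, $x,U,V$. Let $w$ be a word for this braid with
$\nu(x,V)=\nu(U,V)=0$. Then
\[
w=w_0\,t^2\,w_1\,t^2\cdots t^2\,w_m\,t,
\]
where $w_0,\dots,w_m$ are words in $s^{\pm1}$ with exponent sums
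$-1,0,\dots,0,3$. The letters of the $w_i$ are the crossings of $x$ with $U$,
the blocks $t^2$ are the crossings of $x$ with $V$, and the last letter is
the only crossing of $U$ with $V$.
\end{lem}

\begin{proof}
By \eqref{e.conj} the braid equals $\alpha^m\omega\,t$. Its strands end in
the order $x,V,U$. Since $e(U,V)=1$, the strands $U$ and $V$ cross exactly
once in $w$. There are two cases, according to the position of $x$ at that
moment.

\smallskip
\noindent\textbf{Case 1.} Suppose that $x$ lies to the left of $U$ and $V$
when they cross. Write $w=w'\,t\,w''$, where the displayed $t$ is their
crossing.

In $w'$ the crossings of $x$ with $U$ are letters $s^{\pm1}$ and the crossings
of $x$ with $V$ are letters $t$. The latter come in consecutive pairs, since
once $x$ is in the third position the only crossing available is its return
across $V$. Each pair is preceded by letters $s^{\pm1}$ whose total exponent
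is odd. So $w'$ is a product of elements $\omega^{\pm1}$ and $\alpha$, as in
\eqref{e.free}.

In $w''$ the crossings of $x$ with $V$ are letters $s$ and the crossings of
$x$ with $U$ are letters $t^{\pm1}$. So $w''$ is a sequence of blocks, each
equal in $B_3$ to $st^{2k}s$ for some $k\in\mathbb Z$. By \eqref{e.conj},
\[
t\,(st^{2k}s)\,t^{-1}=\omega^k\alpha .
\]
If $w''$ were not empty, then $wt^{-1}=\alpha^m\omega$ would be a product of
elements $\omega^{\pm1}$ and $\alpha$ that ends in $\alpha$. As $\alpha^{-1}$
does not occur, the product would still end in $\alpha$ after free reduction,
which is impossible. Thus $w''$ is empty, and \eqref{e.free} gives the
exponent sums.

\smallskip
\noindent\textbf{Case 2.} Suppose that $x$ lies to the right of $U$ and $V$
when they cross. Their crossing is then a letter $s$, and the letter before it
is a crossing $t$ of $x$ with $V$. Since $x$ must return to the first position,
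it next crosses $U$ an odd number of times and then crosses $V$. This part of
$w$ equals
\[
t\,s\,t^k\,s=s^k\,t\,s^2
\]
for some odd $k$. Substituting the right-hand side gives a word that still has
$\nu(x,V)=\nu(U,V)=0$. It falls under Case 1 with $w''$ not empty. So Case 2
does not occur.
\end{proof}

The second lemma concerns two strands that wind around a third. If they do so
one after the other, they have to cross each other.

\begin{lem}\label{l.twist}
Let $m\geq1$ and $l\in\mathbb Z$. Let $V$ be the third strand of
$s^l(ts^2t)^m$, and let $x,y$ be the other two, in either order. Let $w$ be a
word for this braid with $\nu(x,V)=\nu(y,V)=0$, in which every crossing of $x$
with $V$ precedes every crossing of $y$ with $V$. Then $w$ has at least $2m-1$
positive crossings between $x$ and $y$.
\end{lem}

\begin{proof}
Each of $x,y$ crosses $V$ exactly $2m$ times. By the hypothesis on the order,
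whenever one of them moves to the right of $V$, the next crossing is its
return. Hence
\[
w=w_0\,t^2\,w_1\,t^2\cdots t^2\,w_{2m},
\]
where the $w_i$ are words in $s^{\pm1}$ made up of crossings between $x$ and
$y$. Let $k_i$ be the exponent sum of $w_i$. If $0<i<2m$ and $i\neq m$, then
the same strand crosses $V$ just before and just after $w_i$, so $k_i$ is even.

Let $B_3$ act on $\mathbb R\cup\{\infty\}$ by $s(z)=z+1$ and $t(z)=z/(1-z)$.
Then $ts^2t$ acts as $s^{-2}$, so $w$ fixes $\infty$. The element $r:=st^2$
acts as the involution
\[
r(z)=\frac12-\frac{1}{4(z-\frac12)},
\]
which maps the complement of $[0,1]$ onto $(0,1)$. Every nonzero power of $s$
maps $(0,1)$ into the complement of $[0,1]$. Therefore a product
$rs^{j_1}r\cdots s^{j_h}r$ in which all $j_i\neq0$ sends $\infty$ into $(0,1)$.

Since $t^2=s^{-1}r$, the product
\[
r\,s^{k_1-1}\,r\,s^{k_2-1}\cdots s^{k_{2m-1}-1}\,r
\]
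fixes $\infty$. All its exponents other than the middle one are odd, so the
middle one is zero. If $m>1$, cancel the two middle factors $r$. The new middle
exponent is $(k_{m-1}-1)+(k_{m+1}-1)$, and it is zero for the same reason.
Continuing in this way we obtain $\sum_{i=1}^{2m-1}(k_i-1)=0$. So
$k_1+\dots+k_{2m-1}=2m-1$, which proves the lemma.
\end{proof}

\section{A refined bound on the number of negative crossings}

In this section we prove Theorem \ref{main}. The example is a cable of a braid
with four strands $x,y,U,V$. Both $x$ and $y$ wind once around $V$, then $x$
winds once around $U$, and at some moment $U$ and $V$ change places.

If $U$ and $V$ change places first, then $x$ and $y$ can wind around $V$
together, but $x$ has to pass $V$ in order to reach $U$. If instead $x$
completes its whole route first, it has to pass $U$ in order to reach $V$. This
is cheaper when $U$ has smaller weight than $V$, but it costs additional
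crossings between $x$ and $y$. One of the two words begins with $\sigma_1$ and
the other with $\sigma_1^{-1}$, and we choose the weights so that both have
$\nu_\mu=4$. Sub-braids show that every word has $\nu_\mu\geq3$, and an analysis
of the equality case raises this bound to $4$.

\subsection{Two words for one braid}
In $B_4$ write $a=\sigma_1$, $b=\sigma_2$, $c=\sigma_3$, and set
\[
v:=c\,ba^2b\;bc^2b^{-1}a^{-1},\qquad
u:=b^{-1}c^2b\;a^2b^2a^{-1}\,c\,b^2 .
\]

\begin{lem}\label{l.identity}
We have $av=a^{-1}u$ in $B_4$.
\end{lem}

\begin{proof}
Let $Q:=abc^2b^{-1}a^{-1}$. Since $(ab)^{-1}b(ab)=a$ commutes with $c$, the
element $Q$ commutes with $b$. By \eqref{e.conj},
\[
u=cb^2c^{-1}\,a^2b^2a^{-1}\,cb^2
 =cb^2a^2\,(c^{-1}b^2c)\,a^{-1}b^2
 =cb^2a\,Q\,b^2=c\,b^2ab^2\,Q .
\]
The braid relation gives $b^2ab^2=babab=a\,ba^2b$. As $a$ commutes with $c$
and with $ba^2b$, we get $u=a^2v$.
\end{proof}

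Let $\beta_0:=av$, and call its strands $x,y,U,V$ in their initial order. Define
a weighting by
\[
\mu(x)=\mu(y)=1,\qquad \mu(U)=2,\qquad\mu(V)=3 .
\]
From the word $av$ we read off
\begin{equation}\label{e.sums}
e(x,y)=e(y,U)=0,\qquad e(x,U)=e(x,V)=e(y,V)=2,\qquad e(U,V)=1,
\end{equation}
and the following sub-braids:
\begin{align}
\text{on } x,U,V:&\quad ts^3t^2s^{-1},\label{e.xUV}\\
\text{on } x,y,U:&\quad st^2s^{-1},\label{e.xyU}\\
\text{on } x,y,V:&\quad ts^2t=s^{-1}t^2s\,t^2.\label{e.xyV}
\end{align}
The negative letters of $av$ are one crossing of $x$ with $V$ and one of $x$
with $y$. Those of $a^{-1}u$ are one crossing of $x$ with $U$ and two of $x$
with $y$. Hence
\begin{equation}\label{e.four}
\nu_\mu(av)=\nu_\mu(a^{-1}u)=4 .
\end{equation}

\subsection{The bound and its equality case}

\begin{lem}\label{l.bound}
Every word $w$ for $\beta_0$ has $\nu_\mu(w)\geq3$. If equality holds, then
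$\nu(x,y)=\nu(x,U)=1$ and $w$ has no other negative crossings.
\end{lem}

\begin{proof}
By \eqref{e.xUV} and Lemma \ref{l.order}, there is a negative crossing among the
strands $x,U,V$. Its weight is $2$ if it is between $x$ and $U$, and at least $3$
otherwise.

The strands $x$ and $U$ cross, and $y$ starts between them. So $y$ crosses $x$
or $U$. By \eqref{e.sums} one of these crossings is negative. Its weight is $1$
if it is with $x$, and $2$ if it is with $U$. Adding the two contributions gives
both statements.
\end{proof}

\begin{lem}\label{l.strict}
No word $w$ for $\beta_0$ has $\nu_\mu(w)=3$.
\end{lem}

\begin{proof}
Suppose that $\nu_\mu(w)=3$. By Lemma \ref{l.bound} and \eqref{e.sums}, the
strand $y$ stays to the left of $U$ throughout. Also $x$ and $y$ cross exactly
twice, first with some sign $\epsilon$ and then with sign $-\epsilon$. Thus $x$
lies to the right of $y$ precisely between these two crossings. By Lemma
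\ref{l.order}, the strands $U$ and $V$ cross once, and this happens after both
crossings of $x$ with $V$.

When $x$ crosses $U$, it lies to the right of $y$. When $x$ crosses $V$, it lies
to the right of $U$, and hence of $y$. So all the crossings of $x$ with $U$ and
with $V$ occur between the two crossings of $x$ with $y$.

The strand $y$ can cross $V$ only after $V$ has moved to the left of $U$. From
then on $x$ stays to the left of $V$. So when $y$ crosses $V$, the strand $x$
lies to the left of $y$ and has already crossed $V$. Hence both crossings of $y$
with $V$ occur after the second crossing of $x$ with $y$.

We can now compute $\epsilon$ in two ways. Deleting $V$ from $w$ and comparing
with \eqref{e.xyU} gives
\[
s^{\epsilon}t^2s^{-\epsilon}=st^2s^{-1}.
\]
Deleting $U$ and comparing with \eqref{e.xyV} gives
\[
s^{\epsilon}t^2s^{-\epsilon}\,t^2=s^{-1}t^2s\,t^2 .
\]
Since $s^2$ and $t^2$ do not commute, the first equation forces $\epsilon=1$ and
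the second forces $\epsilon=-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta:=\beta_0^\mu\in B_7$. By \eqref{e.sums} its exponent sum is
$4+6+6+6=22$. By Lemmas \ref{l.bound} and \ref{l.strict} and by \eqref{e.four},
both $av$ and $a^{-1}u$ minimize $\nu_\mu$. By Lemma \ref{l.cable} their cables
are minimal words for $\beta$, of length $22+2\cdot4=30$.

Since $x$ and $y$ have weight one, the first of these words begins with
$\sigma_1$ and the second with $\sigma_1^{-1}$. Removing the first letter of a
minimal word leaves a minimal word. Hence
$|\sigma_1^{-1}\beta|=|\sigma_1\beta|=29$, and Remark \ref{r.reduce} finishes the
proof.
\end{proof}

\begin{remark}
Write $i$ for $\sigma_i$ and $\bar\imath$ for $\sigma_i^{-1}$. The two minimal
words for $\beta$ are
\begin{gather*}
1\;\,456345\;\,234\;\,123\;\,321\;\,432\;\,234\;\,5665\;\,
\bar4\bar3\bar2\;\,\bar1,\\
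\bar1\;\,\bar2\bar3\;\,456654\;\,32\;\,11\;\,2332\;\,\bar1\;\,
456345\;\,234432 .
\end{gather*}
Either of them, read backwards, is a counterexample to the conjecture.
\end{remark}

\section{Applications to long twist regions}

To prove Theorem \ref{deep} we let $x$ and $y$ wind $m$ times instead of once.
We also add a strand $Z$ on the other side of $U$ from $V$. If $x$ goes first, it
then has to pass $U$ in every turn.

\subsection{A family of braids}
Fix $m\geq2$. In $B_5$ write $a,b,c,d$ for $\sigma_1,\dots,\sigma_4$, and set
\[
P:=(bacb)^2,\qquad L:=bc^2b,\qquad M:=bc^{-1}d^2cb .
\]
Define
\[
v_m:=d\,P^m\,bcd^2c^{-1}b^{-1}a^{-1},\qquad
u_m:=(Ma^2)^m\,bc^2b^{-1}a^{-1}\,d\,L^m .
\]

\begin{lem}\label{l.identity2}
We have $a^{2m}v_m=u_m$ in $B_5$.
\end{lem}

\begin{proof}
The braid $P$ is a full twist of the first pair of strands with the second pair,
so it commutes with $a$. The full twist on the first four strands equals both
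$a^2Pc^2$ and $(aLa)Lc^2$, and $aLa$ commutes with $L$. Hence
$a^{2m}P^m=(aLa)^mL^m$.

Let $Q:=abcd^2c^{-1}b^{-1}a^{-1}$. We have $(abc)^{-1}b(abc)=a$ and
$(abc)^{-1}c(abc)=b$, and both commute with $d$. So $Q$ commutes with $L$, and
\[
a^{2m}v_m=a^{-1}d\,a^{2m}P^m\,Q=a^{-1}d\,(aLa)^m\,Q\,L^m .
\]
By \eqref{e.conj} we have $dLd^{-1}=M$ and $dQd^{-1}=abc^2b^{-1}a^{-1}$. Moving
$d$ to the right now gives $u_m$.
\end{proof}

In each braid $a^jv_m$ call the third, fourth and fifth strands $Z,U,V$. Let $x$
be the strand that ends in the first position, and let $y$ be the remaining one.
Set $N:=m(m+2)$ and
\[
\mu(x)=\mu(y)=1,\qquad \mu(U)=m+1,\qquad \mu(Z)=\mu(V)=N .
\]
The negative letters of $v_m$ are one crossing of $x$ with each of $V$, $Z$ and
$y$. Those of $u_m$ are $m$ crossings of $x$ with $U$ and one with each of $Z$
and $y$. Since $m(m+1)=N-m$, for all $j\geq0$ we have
\begin{equation}\label{e.values}
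\nu_\mu(a^jv_m)=2N+1,\qquad \nu_\mu(u_m)=2N+1-m .
\end{equation}

\begin{prop}\label{p.deep}
Every word $w$ for $a^{m-1}v_m$ has $\nu_\mu(w)\geq 2N+1$.
\end{prop}

\begin{proof}
For this braid $e(x,y)=m-2$ and $e(y,U)=e(Z,U)=e(Z,V)=0$. We will use five of its
sub-braids:
\[
\begin{array}{ll}
\text{on } x,Z,U:& s^{2m+1}t^2s^{-1}=\omega^{m+1}\alpha\,\omega^{-1},\\[2pt]
\text{on } x,y,U:& s^{m-1}t^2s^{-1},\\[2pt]
\text{on } x,U,V:& ts^{2m+1}t^2s^{-1},\\[2pt]
\text{on } x,Z,V:& (st^2s)^m,\\[2pt]
\text{on } x,y,V:& s^{m-2}(ts^2t)^m .
\end{array}
\]
Suppose that $\nu_\mu(w)\leq2N$. A crossing among $Z,U,V$ has weight at least
$(m+1)N>2N$, so none of these crossings is negative. In particular $Z$ crosses
neither $U$ nor $V$.

\smallskip
\noindent\textbf{Step 1.} We claim that $\nu(x,Z)\geq1$. Otherwise the word on
$x,Z,U$ is a sequence of blocks, each equal to $st^{2k}s=\omega\alpha^k$ for some
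$k\in\mathbb Z$. Such a product contains no $\omega^{-1}$, so it cannot reduce to
$\omega^{m+1}\alpha\,\omega^{-1}$.

\smallskip
\noindent\textbf{Step 2.} We claim that $\nu(x,V)=\nu(y,V)=0$. Otherwise, by
Step 1, $w$ has two negative crossings of weight $N$, and hence no others. The
word on $x,y,U$ is then positive. Appending $s$ to it gives a positive word for
$s^{m-1}t^2$ that ends in $s$. By Garside's theorem \cite{Garside}, two positive
words for the same braid are connected by applications of the braid relation to
positive words. The relation does not apply to the word $s^{m-1}t^2$, so this is
a contradiction.

\smallskip
\noindent\textbf{Step 3.} We claim that $\nu(x,U)\geq m$. By Step 2, Lemma
\ref{l.order} applies to the word on $x,U,V$. Let $w_0,\dots,w_m$ be as in that
lemma. The word $w_0$ contains a negative letter.

Since $Z$ and $V$ do not cross, the word on $x,Z,V$ has the form on the left of
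\eqref{e.free}, after consecutive letters $s^{\pm1}$ are collected. It represents
$(st^2s)^m$, so $k_1=\dots=k_{m-1}=2$. Thus $x$ crosses $Z$ between any two
consecutive turns around $V$. During this time $U$ lies between $Z$ and $V$, so
$x$ also crosses $U$. Hence $w_1,\dots,w_{m-1}$ are not empty. They have exponent
sum zero, so each contains a negative letter. This proves the claim.

\smallskip
\noindent\textbf{Step 4.} The negative crossings found in Steps 1 and 3 have total
weight $N+m(m+1)=2N-m$. Therefore $\nu(y,U)=0$ and $\nu(x,y)\leq m$. In particular
$y$ never crosses $U$, so it crosses $V$ only after $V$ has crossed $U$. By Lemma
\ref{l.order} this is after all the crossings of $x$ with $V$. Lemma \ref{l.twist}
now gives at least $2m-1$ positive crossings between $x$ and $y$. Thus
\[
\nu(x,y)\geq(2m-1)-e(x,y)=m+1,
\]
which is a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{deep} and Corollary \ref{power}}

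\begin{proof}[Proof of Theorem \ref{deep}]
Take $m=k+1$, and let $\gamma$ be the braid represented by $v_m^\mu$. It has
$2+(m+1)+2N=(k+2)(2k+5)$ strands. By Proposition \ref{p.deep}, \eqref{e.values}
and Lemma \ref{l.cable}, the word $\sigma_1^kv_m^\mu$ is minimal. Hence $v_m^\mu$
is minimal and $|\sigma_1^k\gamma|=|\gamma|+k$.

By Lemma \ref{l.identity2} the word $u_m^\mu$ represents $\sigma_1^{2m}\gamma$. Its
exponent sum exceeds that of $\gamma$ by $2m$, and by \eqref{e.values} it has $m$
fewer negative letters than $v_m^\mu$. By \eqref{e.length} the two words have the
same length. So $|\sigma_1^{2k+2}\gamma|\leq|\gamma|$, and Remark \ref{r.reduce}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
Let $\gamma$ be as in the statement of Theorem \ref{deep}, and let $w'$ be a minimal
word for $\gamma$. The word $w'\sigma_1^j$ is minimal for $j=k$ and is not minimal
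for any $j\geq2k+2$. Take the largest $j$ for which it is minimal, and set
$w=w'\sigma_1^j$.
\end{proof}

\end{document}
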